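# Series over finiteness monoids: a converse to the Hahn–Mal'cev–Neumann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blute, Cockett, Jacqmin and Scott showed that generalized power series can be multiplied without any order: every partial finiteness monoid $M$ gives a ring $R\langle M\rangle$. We show that their hypothesis is also necessary. Over fields of infinite transcendence degree, such as $\mathbb R$ and $\mathbb C$, we determine exactly when this ring is a division ring. This forces $M$ to be a bi-ordered group and all supports to be well-ordered. We also determine when the ring is local, excluding units of order $p$ in characteristic $p$. For abelian groups we find all sets of characteristics in which the construction can give a field.

## 1. Introduction

### Setting

Rings are associative, unital and nonzero. A *partial monoid* is a set $M\ni 1$ with a partial product such that $M\sqcup\{0\}$ is a monoid with zero when undefined products are set to $0$. For $A,B\subseteq M$, the set of defined products is $AB$.

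For a family $\mathcal U$ of subsets of $M$, let $\mathcal U^\perp$ consist of the sets having finite intersection with every member of $\mathcal U$. Following Ehrhard [4], $\mathcal U$ is a *finiteness structure* if $\mathcal U=\mathcal U^{\perp\perp}$. Its members are then called *finitary*. They include the finite sets and are closed under subsets and finite unions. A set is finitary if all its countable subsets are.

The pair $(M,\mathcal U)$ is a *partial finiteness monoid* if, for all $A,B\in\mathcal U$ and $m\in M$:

- **(F1)** $AB\in\mathcal U$;
- **(F2)** $\{(a,b)\in A\times B:ab=m\}$ is finite.

Let $R\langle M\rangle$ be the set of functions $M\to R$ with finitary support. We write them as series and multiply by convolution:
$$(fg)(m)=\sum_{ab=m}f(a)g(b).$$

### Previous results

Blute, Cockett, Jacqmin and Scott [3] proved that $R\langle M\rangle$ is a ring for every partial finiteness monoid. They also proved that a strictly ordered monoid, with its artinian and narrow subsets, is a finiteness monoid. This recovers Ribenboim's rings [13]. The construction was extended to pre-finiteness semigroups in [2].

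The results on invertibility that I know of all start from a given order.

- Hahn [6], Mal'cev [9] and Neumann [10] proved that the series with well-ordered support on a bi-ordered group, over a division ring, form a division ring.
- Elliott and Ribenboim [5] determined when the series ring of a commutative strictly ordered monoid is a field. Paykan and Moussavi [11] gave criteria for locality over certain strictly ordered monoids.
- Rayner [12] gave sufficient conditions for a family of well-ordered subsets of an ordered abelian group to define a field. The main one is that the monoid generated by a positive member of the family is again a member.
- Krapp, Kuhlmann and Serra [8] proved that Rayner's conditions are necessary in characteristic $0$, for fields containing all monomials. They gave a counterexample over $\mathbb F_2$, using a family that is not closed under subsets.

We assume no order. General finiteness monoids do not come from orders, even on $\mathbb Z$ (Example 5).

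### New results

The *content* of a word $(a_1,\dots,a_n)$ is the multiset of its letters. Let $N(\alpha,m)$ be the number of words with content $\alpha$ and product $m$. For $p$ a prime or $0$, and $A\subseteq M$, put
$$A^{[n]}_p=\{m\in M:\ p\nmid N(\alpha,m)\text{ for some multiset $\alpha$ of $n$ elements of }A\}.$$
Thus $A_p^{[n]}\subseteq A_0^{[n]}=A^n$.

Let $G$ be the group of units of $M$, and let $I=M\setminus G$. Call a partial finiteness monoid **$p$-Neumann** if:

- **(N1)** $ab=1$ implies $ba=1$;
- **(N2)** $G$ has a bi-invariant total order in which every finitary subset of $G$ is well-ordered;
- **(N3)** for this order and every finitary $A\subseteq I\cup G_{>1}$, the set $\bigcup_nA_p^{[n]}$ is finitary, and each $m\in M$ lies in only finitely many $A^{[n]}_p$.

For $p=0$, condition (N3) is the conclusion of Neumann's lemma with "finitary" in place of "well-ordered".

**Theorem A.** *Let $M$ be a partial finiteness monoid. Let $k$ be a field of characteristic $p\ge0$ with infinite transcendence degree over its prime field, for example any uncountable field.*

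1. *$k\langle M\rangle$ is a division ring if and only if $M$ is a group and is $p$-Neumann.*
2. *Suppose that $p=0$ or that $M$ has no unit of order $p$. Then $k\langle M\rangle$ is local if and only if $M$ is $p$-Neumann.*

*The order is unique: $g>1$ exactly when $g\neq1$ and $\{g^n:n\ge0\}$ is finitary. The "if" directions hold over every field of characteristic $p$ and, when $p=0$, over every division ring of any characteristic.*

**Corollary B.** *Let $M$ be a partial finiteness monoid.*

1. *Suppose $R\langle M\rangle$ is a division ring for some ring $R$ containing an uncountable field. Then $M$ is a bi-orderable group, and $R\langle M\rangle$ is a subring of a Mal'cev–Neumann ring $R((M,<))$.*
2. *If $\mathbb C\langle M\rangle$ is local, or is a division ring, then so is $D\langle M\rangle$ for every division ring $D$.*

The dependence on the characteristic in Theorem A is real. Put $\chi(M)=\{p: M\text{ is $p$-Neumann}\}$. For a subset $A$ of an additive abelian group, put
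$$\Phi_p(A)=\Big\{\sum_{j=0}^{r}p^ja_j:\ r\ge0,\ a_j\in A\cup\{0\}\Big\}.$$

**Theorem C.** *Let $G$ be a finiteness monoid that is an abelian group.*

1. *A prime $p$ lies in $\chi(G)$ if and only if $G$ has an order as in (N2) such that $\Phi_p(A)$ is finitary for every finitary $A\subseteq G_{\ge0}$.*
2. *The set $\chi(G)$ is one of*
$$\varnothing,\qquad\{p\}\ \ (p\text{ prime}),\qquad\{\text{all primes}\},\qquad\{0\}\cup\{\text{all primes}\},$$
*and each of these occurs.*

The examples show that the theorem of Krapp, Kuhlmann and Serra fails over every field of positive characteristic, even for families closed under subsets. Part (1) gives the replacement for Rayner's condition.

Finally, elementary arguments turn both sufficient conditions of [3] into exact criteria.

**Proposition D.**

1. *Let $\mathcal U$ be a finiteness structure on a partial monoid $M$, and let $R$ be any ring. Convolution is defined by finite sums and makes $R\langle M\rangle$ a ring if and only if (F1) and (F2) hold.*
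2. *A partially ordered monoid, with its artinian and narrow subsets, is a finiteness monoid if and only if no left or right translation is constant on an infinite strictly increasing sequence.*

Strictness is therefore unnecessary in (2). For instance, $(\mathbb N,\max)$ qualifies.

I do not know whether the "only if" directions of Theorem A hold over fields of finite transcendence degree, such as $\mathbb Q$ or $\mathbb F_p$.

## 2. A resolvent dichotomy

In Sections 2 and 3, $M$ is a partial finiteness monoid. A ring is local if and only if, for each $x$, at least one of $x$ and $1-x$ is a unit. The only idempotents of a local ring are $0$ and $1$.

Call $u\in R\langle M\rangle$ **power-bounded** if $\bigcup_{n\ge0}\operatorname{supp}u^n$ is finitary. Call it **small** if, in addition, each $m$ lies in only finitely many of these supports. If $u$ is small, then $\sum_{n\geq0}u^n\in R\langle M\rangle$ is the inverse of $1-u$. Indeed, by (F2), each coefficient of the telescoping product involves only finitely many terms.

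**Lemma 1.** *Let $F$ be a subfield of a ring $R$, with the same identity. If $f\in F\langle M\rangle$ is a unit of $R\langle M\rangle$, then $f^{-1}\in F\langle M\rangle$. Hence, if $R\langle M\rangle$ is local or a division ring, so is $F\langle M\rangle$.*

*Proof.* Choose a left $F$-linear retraction $\pi:R\to F$ and apply it coefficientwise. From $ff^{-1}=1$ we get $f\,\pi(f^{-1})=1$, so $\pi(f^{-1})=f^{-1}$. ∎

The next lemma is the main tool. Its idempotent is a formal version of the Riesz projection of spectral theory. The use of resolvents over big fields in ring theory goes back to Amitsur [1].

**Lemma 2.** *Let $k$ be a field such that $k\langle M\rangle$ is local. Let $F\subseteq k$ be a subfield, let $z\in k$ be transcendental over $F$, and let $u\in F\langle M\rangle$. Then:*

1. *$z-u$ is a unit;*
2. *either $u$ is small, or $u$ is a unit with power-bounded inverse.*

*Proof.* By Lemma 1, $F(z)\langle M\rangle$ is local. So $z-u$ or $z+1-u$ is a unit in it. The $F$-automorphism $z\mapsto z+1$ of $F(z)$, applied coefficientwise, carries the first to the second. Hence both are units, which proves (1).

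Let $h=(z-u)^{-1}\in F(z)\langle M\rangle\subseteq F((z))\langle M\rangle$. Write
$$h(m)=\sum_{n\in\mathbb Z}h_n(m)z^n.$$
All the series $h_n\in F\langle M\rangle$ have support in the finitary set $\operatorname{supp}h$. For each $m$, we have $h_n(m)=0$ when $n$ is sufficiently negative.

Since convolution sums are finite, we may compare coefficients of $z^n$ in $(z-u)h=h(z-u)=1$. This gives
$$h_{n-1}-uh_n=h_{n-1}-h_nu=\delta_{n,0}.\tag{2.1}$$

Put $e=h_{-1}$ and $h^-=\sum_{n<0}h_nz^n$. By (2.1), $(z-u)h^-=e$, so $h^-=he$. Comparing coefficients of $z^{-1}$ gives $e=e^2$. Thus $e$ is $0$ or $1$.

If $e=1$, then (2.1) gives $u^n=h_{-n-1}$ for all $n\ge0$, so $u$ is small.

If $e=0$, then (2.1) gives $-uh_0=-h_0u=1$, and then $u^{-n-1}=-h_n$ for all $n\ge0$. So $u^{-1}$ is power-bounded. ∎

## 3. Proof of Theorem A

We begin with two observations.

First, if $R$ is commutative and $u=\sum_{a\in A}c_aa\in R\langle M\rangle$, then
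$$u^n(m)=\sum_{|\alpha|=n}N(\alpha,m)\,c^\alpha,\tag{3.1}$$
and this sum is finite by (F1) and (F2). Over a field of characteristic $p$ it follows that $\operatorname{supp}u^n\subseteq A_p^{[n]}$. Equality holds if the $c_a$ are algebraically independent over the prime field. We then call $u$ a *generic series on $A$*. Independent coefficients are also used to prevent cancellation in [8].

Second, (N1) implies that a product $ab$ is a unit only if both factors are units. So under (N1), restriction to $G$ is a ring homomorphism
$$R\langle M\rangle\to R\langle G\rangle,\qquad f\mapsto\bar f.$$
Its kernel is the proper ideal of series supported in $I$.

### Sufficiency

This is the classical geometric series argument [10]. Let $M$ be $p$-Neumann. Let $R$ be a field of characteristic $p$ or, if $p=0$, any division ring.

If $\varepsilon\in R\langle M\rangle$ has support $A\subseteq I\cup G_{>1}$, then $\operatorname{supp}\varepsilon^n\subseteq A^{[n]}_p$. So $\varepsilon$ is small by (N3).

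Suppose $\bar f\ne0$, and let $s=\min\operatorname{supp}\bar f$. Then $f=f(s)\,s\,(1-\varepsilon)$ for such an $\varepsilon$, so $f$ is a unit. The nonunits are therefore exactly the series supported in $I$. Hence $R\langle M\rangle$ is local, and it is a division ring exactly when $I=\varnothing$.

### Necessity

Let $k$ be as in the theorem, with prime field $k_0$. Assume that $k\langle M\rangle$ is local and, if $p>0$, that $G$ has no element of order $p$. We prove that $M$ is $p$-Neumann.

**Step 1: (N1) holds and $G$ is torsion-free.**

If $ab=1$, then $ba$ is an idempotent of $k\langle M\rangle$. It is nonzero because $a(ba)b=1$. So $ba=1$.

If $g\in G$ had prime order $\ell$, then $\ell\ne p$, and $\ell^{-1}(1+g+\dots+g^{\ell-1})$ would be an idempotent other than $0$ and $1$.

**Step 2: generic series on subsets of $G$ are units.**

Let $S\subseteq G$ be nonempty, countable (possibly finite) and finitary. Let $f=\sum_{s\in S}c_ss$ be generic. For $s\in S$ put
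$$F_s=k_0(c_t:t\ne s),\qquad u_s=-\sum_{t\ne s}c_t\,s^{-1}t\in F_s\langle M\rangle.$$
Then $f=s(c_s-u_s)$, and $c_s$ is transcendental over $F_s$. So $f$ is a unit by Lemma 2(1).

**Step 3: in this situation, some $u_s$ is power-bounded.**

This is trivial if $|S|=1$. Let $|S|\ge2$, and suppose that no $u_s$ is power-bounded.

Fix $s\in S$. By Step 2 applied to $S\setminus\{s\}$, the series $u_s$ is a unit. By Lemma 1 its inverse $v_s$ lies in $F_s\langle M\rangle$. Since $v_s^{-1}$ is not power-bounded, Lemma 2(2) shows that $v_s$ is small. Therefore
$$f^{-1}=(c_s-u_s)^{-1}s^{-1}=-\sum_{n\ge0}c_s^{\,n}\,v_s^{\,n+1}s^{-1},$$
and only finitely many terms contribute to each coefficient. Thus
$$f^{-1}(m)\in F_s[c_s]\qquad\text{for every }m\in M\text{ and every }s\in S.$$

Write the rational function $f^{-1}(m)$ in lowest terms over the unique factorization domain $k_0[c_t:t\in S]$. By the last display, its denominator involves none of the variables. So every coefficient of $f^{-1}$ is a polynomial.

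Now the coefficient of the identity in $ff^{-1}=1$ is a finite sum
$$\sum_{s\in S}c_s\,f^{-1}(s^{-1})=1.$$
The left side is a polynomial with zero constant term. This is a contradiction.

**Step 4: (N2) holds.**

Define
$$P=\{g\in G\setminus\{1\}:\ \{g^n:n\ge0\}\text{ is finitary}\}.$$
By (F1), $P$ is invariant under conjugation. Also $P\cap P^{-1}=\varnothing$: otherwise, since $G$ is torsion-free, the pairs $(g^n,g^{-n})$ would violate (F2). So the relation
$$x<y\iff x^{-1}y\in P$$
is asymmetric and invariant under left and right multiplication.

Take $S$ as in Step 2, and choose $s\in S$ with $u_s$ power-bounded. Let $t\in S\setminus\{s\}$. By (3.1), the coefficient of $(s^{-1}t)^n$ in $(-u_s)^n$ contains the monomial $c_t^n$ with coefficient $1$, so it is nonzero. Hence $s^{-1}t\in P$. We have proved:

> $(*)$ Every nonempty countable finitary $S\subseteq G$ contains an element $s$ with $s<t$ for all other $t\in S$.

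Applied to two-element sets, $(*)$ shows that any two distinct elements are comparable.

Suppose $x<y<w$. These three elements are distinct by asymmetry. Again by asymmetry, the element that $(*)$ provides for $\{x,y,w\}$ is neither $y$ nor $w$. So $x<w$, and $<$ is a bi-invariant total order.

Finally, $(*)$ excludes infinite decreasing sequences in a finitary set. This proves (N2), with $G_{>1}=P$.

**Step 5: (N3) holds.**

First let $A\subseteq I\cup P$ be countable and finitary. Choose algebraically independent elements $z$ and $c_a$ $(a\in A)$ of $k$, and put $u=\sum c_aa$. Since $\operatorname{supp}u^n=A_p^{[n]}$, we must show that $u$ is small.

If it is not, then by Lemma 2 it has a power-bounded inverse $v$. Then $\bar u\bar v=1$, so $\bar u\ne0$, and $a=\min\operatorname{supp}\bar u$ lies in $P$. By (N2), least elements of supports multiply in $k\langle G\rangle$. Hence
$$a^{-n}=\min\operatorname{supp}\bar v^{\,n}\in\operatorname{supp}v^n\qquad(n\ge0).$$
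This gives $a^{-1}\in P$, a contradiction.

Now let $A\subseteq I\cup P$ be any finitary set. Each membership $m\in A_p^{[n]}$ is witnessed by a finite subset of $A$. So each countable subset of $\bigcup_nA_p^{[n]}$ lies in $\bigcup_nB_p^{[n]}$ for some countable $B\subseteq A$, and is therefore finitary. It follows that the whole union is finitary. Likewise, an element lying in infinitely many $A_p^{[n]}$ would lie in infinitely many $B_p^{[n]}$ for some countable $B\subseteq A$, which is impossible. This proves (N3) and part (2) of the theorem.

### Division rings and uniqueness

Suppose $k\langle M\rangle$ is a division ring. Then it is local. If $p>0$, no unit $g$ has order $p$, since that would give $(1-g)^p=0$. So $M$ is $p$-Neumann, and the sufficiency argument shows that $I=\varnothing$. This proves part (1).

For any order satisfying (N2) and (N3), taking $A=\{g\}$ shows that $G_{>1}\subseteq P$. Since $P\cap P^{-1}=\varnothing$, equality holds. This proves uniqueness and completes the proof of Theorem A. ∎

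*Proof of Corollary B.* For (1), Lemma 1 reduces the question to the uncountable subfield, and Theorem A(1) applies. For (2), $M$ is $0$-Neumann, and is a group in the division ring case. Now apply sufficiency. ∎

**Remark 3.** Steps 1–4 do not use $\mathcal U=\mathcal U^{\perp\perp}$. They apply to any family that satisfies (F1) and (F2), contains the finite sets, and is closed under subsets and finite unions. So Corollary B(1) holds for all such families. When $p=0$, so does all of Theorem A: in Step 5 take $u=\sum_{a\in A}a$ and $F=\mathbb Q$, which needs no countability.

## 4. Proof of Theorem C

We write $G$ additively, and write $r*B$ for the $r$-fold sumset $B+\dots+B$. We use the following classical facts about ordered groups [10].

- If $A$ and $B$ are well-ordered, so is $A+B$, and addition $A\times B\to G$ has finite fibres.
- (Neumann's lemma.) If $A\subseteq G_{>0}$ is well-ordered, so is $\bigcup_n n*A$, and each element lies in only finitely many of the sets $n*A$.

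### The criterion

Fix an order as in (N2), a prime $p$, and a finitary $A\subseteq G_{>0}$. Adjoining $0$ to $A$ does not change $\Phi_p(A)$. The second half of (N3) holds by Neumann's lemma. In view of (F1), part (1) follows from
$$\Phi_p(A)\ \subseteq\ \bigcup_nA_p^{[n]}\ \subseteq\ (p-1)*\Phi_p(A).\tag{4.1}$$

To prove (4.1), let $\alpha$ be a multiset of size $n$ with sum $m$. Then $N(\alpha,m)$ is the coefficient of $X^\alpha$ in $(\sum_aX_a)^n$. If $n=\sum n_jp^j$ in base $p$, then
$$\Big(\sum_aX_a\Big)^n\equiv\prod_j\Big(\sum_aX_a^{p^j}\Big)^{n_j}\pmod p.$$
Since $n_j\le p-1$, the second inclusion follows.

If all $n_j$ are $0$ or $1$, different choices of letters $a_j$ give different monomials $\prod_{j:\,n_j=1}X_{a_j}^{p^j}$, by uniqueness of base-$p$ expansions. Each such monomial therefore has coefficient $1$ modulo $p$. This gives the first inclusion.

### The possible sets

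If $0\in\chi(G)$, then $\chi(G)$ contains every prime, because $A_p^{[n]}\subseteq A_0^{[n]}$. The next lemma shows that the list in part (2) is exhaustive.

**Lemma 4.** *If $\chi(G)$ contains two distinct primes $p$ and $q$, then it contains every prime $\ell$.*

*Proof.* By the uniqueness statement in Theorem A, the orders for $p$ and $q$ agree. Let $A\subseteq G_{\ge0}$ be finitary. The sets
$$B_p=\Phi_p(\Phi_p(A)),\qquad B_q=\Phi_q(\Phi_q(A))$$
are finitary. There are $i+1$ ways to write $i=j+j'$ with $j,j'\ge0$. So $B_p$ contains every finite sum $\sum_ip^ib_i$ in which $b_i$ is a sum of at most $i+1$ elements of $A$. The same holds for $q$.

For $j\ge0$, let $d=d_j$ be the largest integer with $(pq)^{d}\le\ell^j$. Choose $0\le X<q^d$ with $p^dX\equiv\ell^j\pmod{q^d}$. Then $\ell^j=p^dX+q^dY$ with $Y\ge0$. Expanding $X$ in base $p$ and $Y$ in base $q$ gives a finite sum
$$\ell^j=\sum_{i\ge d_j}(x_{ij}p^i+y_{ij}q^i),\qquad0\le x_{ij}<p,\quad0\le y_{ij}<q.$$
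Set $x_{ij}=y_{ij}=0$ for $i<d_j$.

If $d_j\le i$, then $2^j\le\ell^j<(pq)^{i+1}<2^{pq(i+1)}$, so $j<pq(i+1)$. Hence, with $K=(pq)^2$,
$$\sum_jx_{ij}\le K(i+1),\qquad\sum_jy_{ij}\le K(i+1).$$
Every element of $\Phi_\ell(A)$ thus satisfies
$$\sum_j\ell^ja_j=\sum_ip^i\sum_jx_{ij}a_j+\sum_iq^i\sum_jy_{ij}a_j\ \in\ K*B_p+K*B_q.$$
The last set is finitary, so $\ell\in\chi(G)$ by part (1). ∎

### All cases occur

On $\mathbb Z$, the finite sets give $\chi=\varnothing$. The sets bounded below give $\chi=\{0\}\cup\{\text{all primes}\}$.

For the other cases let $G=\bigoplus_{i\ge1}\mathbb Ze_i$. Order it by the embedding in $\mathbb R$ that sends $e_i$ to the logarithm of the $i$-th prime. Then $E=\{e_1,e_2,\dots\}$ is positive and well-ordered. Write $x_i$ for the coordinates of $x\in G$.

Given a set $\Psi$ of functions $G\to\mathbb N$, let $\mathcal U_\Psi$ consist of the well-ordered sets on which every $\psi\in\Psi$ is bounded. A set outside $\mathcal U_\Psi$ contains either a strictly decreasing sequence or a sequence along which some $\psi$ tends to infinity. Either sequence is an infinite member of $\mathcal U_\Psi^\perp$. So $\mathcal U_\Psi$ is a finiteness structure.

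By the classical facts above, (F2) holds, and sums and the operations $\Phi_p$ on nonnegative sets preserve well-ordering. Only the boundedness conditions remain to be checked.

**The case $\chi=\{p\}$.** Take $\Psi=\{\nu_r:r\ge1\}$, where
$$\nu_r(x)=\#\{i:p^r\nmid x_i\}.$$
Each $\nu_r$ is subadditive, which gives (F1). Also
$$\nu_r\Big(\sum_jp^ja_j\Big)\le\sum_{j<r}\nu_r(a_j),$$
so $p\in\chi(G)$. By uniqueness, no other order can witness any characteristic.

The set $E$ is finitary. For a prime $q\ne p$, the element $\sum_{i=1}^nq^ie_i$ of $\Phi_q(E)$ has $\nu_1=n$. So $q\notin\chi(G)$, and hence $0\notin\chi(G)$.

**The case $\chi=\{\text{all primes}\}$.** Take $\Psi=\{\lambda,\mu_1,\mu_2,\dots\}$, where
$$\lambda(x)=\max(\{0\}\cup\{i:x_i<0\}),\qquad\mu_c(x)=\#\{i:0<x_i\le c\}.$$
The condition $\lambda\le L$ says that all coordinates beyond the $L$-th are nonnegative, and it is preserved by sums. For elements satisfying it, and any prime $p$,
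$$\mu_c(x+y)\le L+\mu_c(x)+\mu_c(y),\qquad\mu_c\Big(\sum_jp^ja_j\Big)\le L+\sum_{j:\,p^j\le c}\mu_c(a_j).$$
So (F1) holds and every prime lies in $\chi(G)$. The set $E$ is finitary, but $\mu_1(e_1+\dots+e_n)=n$. So $0\notin\chi(G)$. This proves Theorem C. ∎

In the last example, $k\langle G\rangle$ is a field for every field $k$ of positive characteristic. It contains all monomials, and its family of supports is closed under subsets. It is not a Rayner field, since the monoid generated by $E$ is not a support.

## 5. Proof of Proposition D

**(1)** Sufficiency is the theorem of [3]. Conversely, suppose that convolution is defined on $R\langle M\rangle$ and takes values in it. Multiplying the indicator functions of finitary sets gives (F2).

Suppose $A,B\in\mathcal U$ but $AB\notin\mathcal U$. Then $AB$ contains a countably infinite $C\in\mathcal U^\perp$. Shrinking $A$ and $B$, we may take them countable. Choose independent random subsets $A'\subseteq A$ and $B'\subseteq B$, keeping each element independently with probability $1/2$.

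Fix $c=ab\in C$ with $a\in A$ and $b\in B$. Let $\xi$ and $\eta$ be the indicators of the events $a\in A'$ and $b\in B'$. Conditional on all the other choices,
$$(1_{A'}1_{B'})(c)=\xi\eta+r\xi+s\eta+t$$
for constants $r,s,t\in R$. The alternating sum of this expression over the four values of $(\xi,\eta)$ is $1$. So the coefficient is nonzero with probability at least $1/4$.

By the reverse Fatou lemma, with probability at least $1/4$ this happens for infinitely many $c\in C$. For such a choice, $\operatorname{supp}(1_{A'}1_{B'})$ is not finitary. This contradiction proves (F1).

**(2)** The artinian and narrow sets form a finiteness structure [3]. They are the sets in which every sequence has a nondecreasing subsequence [7]. This property passes to products of two sets and to monotone images, so (F1) always holds.

If a translation by $a$ is constant on a strictly increasing sequence, then that sequence and $\{a\}$ violate (F2).

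Conversely, suppose (F2) fails. Then there are distinct pairs $(a_n,b_n)$, nondecreasing in both coordinates, with $a_nb_n=m$ for all $n$. After passing to a subsequence, one coordinate is strictly increasing, say $b_n$. Then
$$m=a_1b_1\le a_1b_n\le a_nb_n=m,$$
so left translation by $a_1$ is constant on $(b_n)$. The other case is symmetric. ∎

The last example shows that the order in Theorem A comes from invertibility, and not from the finiteness axioms alone.

**Example 5.** The set $\Sigma=\{(-1)^nn!:n\ge1\}$ generates $\mathbb Z$ as a monoid. Call a set finitary if word length with respect to $\Sigma$ is bounded on it. As in Section 4, this is a finiteness structure, and (F1) is clear.

A sum of at most $r$ elements of $\Sigma$ whose largest index is $n$ has absolute value at least $n!-r(n-1)!$. So each integer has only finitely many such representations, and (F2) holds.

Every translation-invariant partial order on $\mathbb Z$ is contained in the usual order or its reverse. The finitary set $\Sigma$ is unbounded in both directions, so it is not artinian and narrow for any such order. The resulting ring therefore lies in no Ribenboim ring on $\mathbb Z$.
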